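\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\Rset{\mathbb R}
\def\PE{\mathbb E}
\def\PP{\mathbb P}
\def\F{\mathcal F}
\def\A{\mathcal A}
\def\Id{\mathrm{Id}}
\def\un{\mathbf 1}
\def\ts{\theta_\star}
\def\Owp{O_{w.p.1}(1)}

\begin{document}

\title{A Short Proof of the Central Limit Theorems\\
for Stochastic Approximation with multiple targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short and self-contained proof of Fort's Central Limit
Theorem (CLT) for stochastic approximation. The theorem holds conditionally on
convergence to a given target, allows a random limiting covariance, and covers
the perturbations created by controlled Markov chain dynamics.

We work on a single event provided by Egorov's theorem. On this event, one
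elementary lemma on contracting recursions controls the nonlinearity, the
remainder terms and the conditional variance. The proof uses neither second
derivatives of the mean field nor square summability of the step sizes. The CLT
for the averaged sequence follows from the same lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

A Stochastic Approximation (SA) algorithm looks for a zero of a function $h$
that is observed only through noise. Its iterates satisfy
\begin{equation}\label{eq:SA}
\theta_{n+1}=\theta_n+\gamma_{n+1}\bigl(h(\theta_n)+e_{n+1}+r_{n+1}\bigr),
\end{equation}
where $\gamma_n$ is a deterministic step size, $e_n$ is a martingale increment
and $r_n$ is a remainder. When $h$ has several stable zeros, the fluctuations
around one of them, say $\ts$, have to be studied on the event
\[
B=\{\lim_q\theta_q=\ts\}.
\]
Fort \cite[Theorem 2.1]{fort} proved that, given $B$, the sequence
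$\gamma_n^{-1/2}(\theta_n-\ts)$ converges in distribution to a mixture of
centered Gaussian laws. Her conditions are designed for controlled Markov chain
dynamics. In that setting, a part of $r_n$ and a part of the conditional
covariance of $e_n$ become small only after summation.

\medskip

Our aim is a simpler proof of this theorem in its full generality. The proof in
\cite{fort} combines a second order expansion of $h$, the almost sure
convergence of a linearized algorithm, bounds on products of random matrices,
an approximation of $B$ by adapted events, three Abel transforms and a separate
study of a matrix recursion. We replace these steps by two observations.
\begin{enumerate}[(i)]
\item The comparison of \eqref{eq:SA} with a linear recursion takes no
conditional expectation. It can therefore be made in $L^1(G)$, where
$G\subseteq B$ is an event on which all the almost sure limits are uniform. This
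event need not be adapted to the filtration.
\item In $L^1(G)$, the linearization error and the error in the conditional
variance obey recursions of the same form. A single lemma
(Lemma~\ref{lem:contract}) shows that both vanish.
\end{enumerate}
The only other ingredient is a martingale CLT (Lemma~\ref{lem:mart}), whose
proof is included.

\medskip

The closest earlier argument is that of Fabian \cite{fabian}, as presented in
dimension one by Renlund \cite{renlund}. It already uses Egorov's theorem, an
$L^1$ comparison with a linear recursion, and the lemma of Chung \cite{chung};
we borrow these three ideas. In \cite{renlund}, Egorov's theorem serves to build
an adapted modification of the algorithm, and the conditional variance is
bounded and converges almost surely to a constant. What we add is the use of
(i) and (ii) to reach the generality of \cite{fort}. Other related results are
discussed in Section~\ref{sec:comments}.

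Section~\ref{sec:clt} states the CLT for $\{\theta_n,n\ge0\}$, and
Section~\ref{sec:aver} the CLT for its averages. Section~\ref{sec:proof}
contains the proofs. Statements of \cite{fort} are numbered as in its arXiv
version of September 2013.

\section{A Central Limit Theorem for Stochastic Approximation}\label{sec:clt}

\subsection{Assumptions}

Let $\Theta\subseteq\Rset^d$, and let $\{\theta_n,n\ge0\}$ be $\Theta$-valued
random variables (r.v.) satisfying \eqref{eq:SA} on a filtered probability space
$(\Omega,\A,\PP,\{\F_n,n\ge0\})$. We suppose that $\PP(B)>0$. The symbol
$|\cdot|$ stands for the Euclidean norm and for the associated operator norm. We
write $Z_n=\Owp\,o_{L^s}(1)$ if $|Z_n|\le\zeta Y_n$, where $\zeta$ is a finite
r.v., $Y_n\ge0$ and $\PE[Y_n^s]\to0$. We write $Z_n=\Owp\,O_{L^s}(1)$ if instead
$\sup_n\PE[Y_n^s]<\infty$.

\begin{itemize}
\item[\bf C1] The function $h:\Theta\to\Rset^d$ is measurable. It vanishes and is
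differentiable at the interior point $\ts$. The largest real part of an
eigenvalue of $\nabla h(\ts)$ is $-L<0$.

\item[\bf C2]
\begin{enumerate}[(a)]
\item $e_n$ is $\F_n$-measurable and $\PE[e_n|\F_{n-1}]=0$.
\item For each $m\ge1$ there are $\tau>0$ and events $\A_{m,k}\in\F_k$ and $\A_m$
such that
\[
\sup_{k\ge0}\PE\bigl[|e_{k+1}|^{2+\tau}\un_{\A_{m,k}}\bigr]<\infty,
\qquad \lim_k\un_{\A_{m,k}}=\un_{\A_m}\quad\text{a.s. on }B.
\]
Moreover, $\lim_m\PP(\A_m|B)=1$.
\item $\PE[e_{k+1}e_{k+1}^T|\F_k]=U_\star+D_k^{(1)}+D_k^{(2)}$, where $U_\star$
is a random symmetric positive semidefinite matrix, $D_k^{(1)}\to0$ a.s. on $B$,
and for each $m$
\[
\un_{B\cap\A_m}\,\gamma_n\sum_{k=1}^nD_k^{(2)}=\Owp\,o_{L^1}(1).
\]
\end{enumerate}

\item[\bf C3] $r_n=r_n^{(1)}+r_n^{(2)}$, and for each $m$ both sequences
\begin{equation}\label{eq:rem}
\un_{B\cap\A_m}\,\gamma_n^{-1/2}r_n^{(1)},\qquad
\un_{B\cap\A_m}\,\gamma_n^{1/2}\sum_{k=1}^nr_k^{(2)}
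\end{equation}
are $\Owp\,o_{L^1}(1)$.

\item[\bf C4] $\gamma_n>0$, $\gamma_n\to0$, $\sum_n\gamma_n=\infty$, and for some
$\kappa\in[0,L)$,
\[
\log(\gamma_{n-1}/\gamma_n)=2\kappa\gamma_n+o(\gamma_n).
\]
\end{itemize}

\subsection{Comments on the assumptions}\label{sec:comments}

Each of C1 to C4 is implied by the condition with the same name in \cite{fort}.
There, it is also required that $h$ be twice continuously differentiable near
$\ts$, that $U_\star$ be positive definite, that $r_n$ be adapted, that
$\sum_n\gamma_n^2<\infty$, and that the last display of C2(c) hold with
$o_{L^1}(1)$ alone. The two step size regimes of \cite{fort} are $\kappa=0$ and
$\kappa=1/(2\gamma_\star)$ with $\gamma_\star>1/(2L)$. Typical examples are
$\gamma_n=\gamma_\star n^{-a}$ with $a<1$ and with $a=1$, respectively.

Fort also allows a variant of C2(c), in which
$D_k^{(2)}=D_k^{(2,a)}+D_k^{(2,b)}$ and
\[
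Y_n=\gamma_n\Bigl|\sum_{k=1}^nD_k^{(2,a)}\un_{\A_{m,k}\cap B_k}\Bigr|
+\gamma_n\Bigl|\sum_{k=1}^nD_k^{(2,b)}\Bigr|\un_{B\cap\A_m}
\]
tends to $0$ in $L^1$, for events $B_k$ such that $\un_{B_k}\to\un_B$ a.s. This
variant is covered as well. Almost surely on $B\cap\A_m$, only finitely many
indicators in the first sum vanish, so that removing them changes this sum by at
most a finite r.v. $\zeta$. Hence the left side of the last display of C2(c) has
norm at most $(1+\zeta)(\gamma_n+Y_n)$.

For controlled Markov chains, $r_n^{(2)}$ and $D_n^{(2)}$ arise from Poisson
equations, and the events $\A_{m,k}$ keep the parameter in a region where the
kernels are well behaved. We refer to \cite[Section 4]{fort} for this
application.

CLTs with multiple targets go back at least to Pelletier \cite{pelletier}, and
the term $D_n^{(2)}$ appears in Delyon \cite{delyon}. Some of our relaxations are
known in other settings. Lelong \cite{lelong} and Zhang \cite{zhang} assume only
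differentiability at the target, for algorithms that converge almost surely; we
use the same factorization of $h$ as they do. Zhang takes $\gamma_n=1/n$, allows
a random covariance and a Lindeberg condition, and works with products of random
matrices. Li, Xiao and Yang \cite{li} remove the condition
$\sum_n\gamma_n^2<\infty$ for strongly convex stochastic gradient methods.

\subsection{Main result}

Under C1 and C4, the matrix $M=\nabla h(\ts)+\kappa\,\Id$ is Hurwitz. Hence
$V=\int_0^\infty e^{sM}U_\star e^{sM^T}ds$ is the unique solution of
\begin{equation}\label{eq:lyap}
MV+VM^T=-U_\star,
\end{equation}
and it is positive definite whenever $U_\star$ is. For $\kappa=0$, this is the
first Lyapunov equation of \cite[Theorem 2.1]{fort}. For
$\kappa=1/(2\gamma_\star)$, multiplying by $2\gamma_\star$ gives the second one.

\begin{theo}\label{theo:clt}
Assume C1 to C4. For every $t\in\Rset^d$,
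\[
\lim_n\PE\Bigl[\un_B\exp\bigl(i\gamma_n^{-1/2}t^T(\theta_n-\ts)\bigr)\Bigr]
=\PE\Bigl[\un_B\exp\bigl(-\tfrac12t^TVt\bigr)\Bigr].
\]
Thus, under $\PP(\cdot|B)$, $\gamma_n^{-1/2}(\theta_n-\ts)$ converges in
distribution to the law with characteristic function
$t\mapsto\PE[\exp(-\frac12t^TVt)|B]$.
\end{theo}

\paragraph{Sketch of the proof of Theorem~\ref{theo:clt}.}
As in \cite{fort}, we split the normalized error into a linear term $\mu_n$ and
a rest $\rho_n$. The term $\mu_n$ is the sum of a martingale array under $\PP$,
with conditional covariance $W_n$. On the event $G$, both $\rho_n$ and $W_n-V$
satisfy
\[
x_n=T_nx_{n-1}+\gamma_na_n+\gamma_n^\beta(S_n-S_{n-1}),
\]
where $T_n$ is a contraction and $a_n$ and $\gamma_n^\beta S_n$ vanish in
$L^1(G)$. The exponent is $\beta=1/2$ for $\rho_n$ and $\beta=1$ for $W_n-V$.
Lemma~\ref{lem:contract} gives $x_n\to0$ in both cases, and Lemma~\ref{lem:mart}
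then identifies the limit law.

\section{A Central Limit Theorem for Iterate Averaging}\label{sec:aver}

The method also gives the second theorem of \cite{fort}. It concerns the averages
$\bar\theta_n=(n+1)^{-1}\sum_{k=0}^n\theta_k$ of Ruppert \cite{ruppert} and of
Polyak and Juditsky \cite{polyak}. This section is not needed for
Theorem~\ref{theo:clt}.

\subsection{Assumptions}

\begin{description}
\item[AVER1] C2(a) holds, and C2(b) holds with $\tau=0$. There is a random
positive semidefinite matrix $U_\star$ such that
$\mathcal E_n=n^{-1/2}\sum_{k=1}^ne_k$ satisfies, for all $t\in\Rset^d$,
\[
\lim_n\PE\bigl[\un_B\exp(it^T\mathcal E_n)\bigr]
=\PE\bigl[\un_B\exp(-\tfrac12t^TU_\star t)\bigr].
\]
\item[AVER2] $r_n=r_n^{(1)}+r_n^{(2)}$, and for each $m$ both sequences in
\eqref{eq:rem} are $\Owp\,O_{L^2}(1)$. Moreover,
$\un_B\,n^{-1/2}\sum_{k=1}^nr_k\to0$ in probability.
\item[AVER3] $n\gamma_n\to\infty$ and
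$\sum_{k=1}^n\bigl(\gamma_k+\gamma_k^{-1/2}|1-\gamma_k/\gamma_{k+1}|\bigr)=o(\sqrt n)$.
\end{description}

\subsection{Main result}

\begin{theo}\label{theo:aver}
Assume C1, C4 with $\kappa=0$, and AVER1 to AVER3. Assume also that
$h(\theta)=M(\theta-\ts)+O(|\theta-\ts|^2)$ near $\ts$, where $M=\nabla h(\ts)$.
For every $t\in\Rset^d$,
\[
\lim_n\PE\Bigl[\un_B\exp\bigl(i\sqrt n\,t^T(\bar\theta_n-\ts)\bigr)\Bigr]
=\PE\Bigl[\un_B\exp\bigl(-\tfrac12t^TM^{-1}U_\star M^{-T}t\bigr)\Bigr].
\]
\end{theo}

The expansion of $h$ holds when $h$ is twice continuously differentiable near
$\ts$, so this statement contains \cite[Theorem 3.2]{fort}.

\section{Proof}\label{sec:proof}

\subsection{Definitions and Notations}\label{sec:notations}

Thresholds implicit in the words ``for large $n$'' are deterministic, and so is
the generic constant $C$.

\paragraph{Coordinates.}
Take $\ts=0$. The matrix $R=\int_0^\infty e^{sM^T}e^{sM}ds$ is positive definite
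and $M^TR+RM=-\Id$. The change of variable $\theta\mapsto R^{1/2}\theta$ preserves
our assumptions and conclusions, and it turns $M$ into $R^{1/2}MR^{-1/2}$, whose
symmetric part is $-R^{-1}/2$. We may thus assume that $M+M^T$ is negative
definite. Expanding $|x+\gamma_nMx|^2$ then gives $c>0$ such that
\begin{equation}\label{eq:P}
P_n=\Id+\gamma_nM\quad\text{satisfies}\quad|P_n|\le1-2c\gamma_n
\quad\text{for large }n.
\end{equation}

\paragraph{Normalization.}
Set $J(0)=\nabla h(0)$ and, for $\theta\ne0$,
\[
J(\theta)=J(0)+|\theta|^{-2}\bigl(h(\theta)-J(0)\theta\bigr)\theta^T.
\]
Then $h(\theta)=J(\theta)\theta$, and $J$ is continuous at $0$ by C1. By C4,
$q_n=(\gamma_{n-1}/\gamma_n)^{1/2}=1+\kappa\gamma_n+o(\gamma_n)$. Dividing
\eqref{eq:SA} by the square root of the step size, we find that
$z_n=\gamma_n^{-1/2}\theta_n$ satisfies, for $n\ge2$,
\begin{equation}\label{eq:z}
z_n=(\Id+\gamma_nM_n)z_{n-1}+\gamma_n^{1/2}(e_n+r_n),\qquad
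M_n=\frac{q_n-1}{\gamma_n}\,\Id+q_nJ(\theta_{n-1}).
\end{equation}

\paragraph{The event $G$.}
Fix $\epsilon>0$, and choose $m$ such that $\PP(B\setminus\A_m)<\epsilon$. Almost
surely on $B\cap\A_m$, we have $\theta_n\to0$, $\un_{\A_{m,n}}\to1$ and
$D_n^{(1)}\to0$. By Egorov's theorem, these limits are uniform on an event
$G\subseteq B\cap\A_m$ with $\PP(B\setminus G)<\epsilon$. Shrinking $G$ slightly,
we may also assume that $V$ and the three r.v. $\zeta$ of C2(c) and C3 are
bounded on $G$. Let $\|Z\|=\PE[|Z|\un_G]$ be the norm of $L^1(G)$. Then
\begin{gather}
\sup_G|M_n-M|\to0,\qquad
\sup_G|z_n|<\infty\ \text{ and }\ G\subseteq\A_{m,n}\ \text{ for large }n,
\label{eq:G1}\\
\|D_n^{(1)}\|+\gamma_n\Bigl\|\sum_{k=1}^nD_k^{(2)}\Bigr\|\to0,\label{eq:G2}\\
\gamma_n^{-1/2}\|r_n^{(1)}\|+\gamma_n^{1/2}\Bigl\|\sum_{k=1}^nr_k^{(2)}\Bigr\|\to0.
\label{eq:G3}
\end{gather}

\paragraph{The decomposition.}
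The r.v. $\tilde e_n=e_n\un_{\A_{m,n-1}}$ are martingale increments under $\PP$.
They are bounded in $L^p(\PP)$ for $p=\min(2+\tau,3)$, and $\tilde e_n=e_n$ on
$G$ for large $n$. Define
\[
\mu_0=0,\qquad\mu_n=P_n\mu_{n-1}+\gamma_n^{1/2}\tilde e_n,\qquad
\rho_n=z_n-\mu_n.
\]

\subsection{Preliminary results on the sequence $\{\mu_n,n\ge0\}$}

\begin{prop}\label{prop:mu}
Assume C1 to C4. Then
\begin{enumerate}[(i)]
\item $\sup_n\PE[|\mu_n|^2]<\infty$;
\item $\PE[\un_G\exp(it^T\mu_n)]\to\PE[\un_G\exp(-\frac12t^TVt)]$ for every
$t\in\Rset^d$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\mu_n=\sum_{k=1}^n\xi_{n,k}$, where the
$\xi_{n,k}=\gamma_k^{1/2}P_n\cdots P_{k+1}\tilde e_k$ are martingale increments
in $k$. For $s\in\{2,p\}$,
\[
\sum_{k=1}^n\PE[|\xi_{n,k}|^s]\le C\ell_n,\qquad\text{where}\quad
\ell_0=0,\quad\ell_n=|P_n|^s\ell_{n-1}+\gamma_n\cdot\gamma_n^{s/2-1}.
\]
By \eqref{eq:P} and Lemma~\ref{lem:contract}, applied in $\Rset$ with $S_n=0$,
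the sequence $\ell_n$ is bounded if $s=2$ and tends to $0$ if $s=p$. The case
$s=2$ gives (i), by orthogonality of the increments.

The matrix $W_n=\sum_{k=1}^n\PE[\xi_{n,k}\xi_{n,k}^T|\F_{k-1}]$ is integrable and
satisfies
\[
W_n=P_nW_{n-1}P_n^T+\gamma_n\PE[\tilde e_n\tilde e_n^T|\F_{n-1}].
\]
By \eqref{eq:lyap}, $P_nVP_n^T=V-\gamma_nU_\star+\gamma_n^2MVM^T$. Hence, by
C2(c) and \eqref{eq:G1}, we have on $G$ for large $n$
\[
W_n-V=P_n(W_{n-1}-V)P_n^T
+\gamma_n\bigl(D_{n-1}^{(1)}+\gamma_nMVM^T\bigr)+\gamma_nD_{n-1}^{(2)}.
\]
Apply Lemma~\ref{lem:contract} in $L^1(G)$ with $T_nX=P_nXP_n^T$, $\beta=1$ and
$S_n=\sum_{k=1}^{n-1}D_k^{(2)}$. Its hypotheses follow from \eqref{eq:P},
\eqref{eq:G2} and the boundedness of $V$ on $G$. We get $\|W_n-V\|\to0$.
Together with the case $s=p$ above, this shows that Lemma~\ref{lem:mart} applies
to $X_{n,k}=t^T\xi_{n,k}$ with $v=t^TVt$, and (ii) follows.
\end{proof}

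\subsection{Preliminary results on the sequence $\{\rho_n,n\ge1\}$}

\begin{prop}\label{prop:rho}
Assume C1 to C4. Then $\|\rho_n\|\to0$.
\end{prop}

\begin{proof}
On $G$ and for large $n$, the noise cancels when we subtract $\mu_n$ from
\eqref{eq:z}:
\begin{equation}\label{eq:rho}
\rho_n=(\Id+\gamma_nM_n)\rho_{n-1}
+\gamma_n\bigl((M_n-M)\mu_{n-1}+\gamma_n^{-1/2}r_n^{(1)}\bigr)
+\gamma_n^{1/2}r_n^{(2)}.
\end{equation}
By \eqref{eq:P} and \eqref{eq:G1}, for large $n$ we have $\rho_n\in L^1(G)$,
$\sup_G|M_n|\le C$ and $\sup_G|\Id+\gamma_nM_n|\le1-c\gamma_n$. Also
$\|(M_n-M)\mu_{n-1}\|\to0$, by \eqref{eq:G1} and Proposition~\ref{prop:mu}(i). In
view of \eqref{eq:G3}, the claim follows from Lemma~\ref{lem:contract} in
$L^1(G)$, with $T_n$ the multiplication by $\Id+\gamma_nM_n$, $\beta=1/2$ and
$S_n=\sum_{k=1}^nr_k^{(2)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:clt}}

Since $z_n=\mu_n+\rho_n$ and $\PP(B\setminus G)<\epsilon$,
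\[
\Bigl|\PE\bigl[\un_B\bigl(e^{it^Tz_n}-e^{-t^TVt/2}\bigr)\bigr]\Bigr|
\le2\epsilon+|t|\,\|\rho_n\|
+\Bigl|\PE\bigl[\un_G\bigl(e^{it^T\mu_n}-e^{-t^TVt/2}\bigr)\bigr]\Bigr|.
\]
The last two terms tend to $0$ by Propositions~\ref{prop:rho} and~\ref{prop:mu},
and $\epsilon$ is arbitrary. Convergence in distribution follows from L\'evy's
continuity theorem.\qed

\subsection{Proof of Theorem~\ref{theo:aver}}

Construct $G$ as in Section~\ref{sec:notations}, leaving out $D_n^{(1)}$ and $V$,
and using the r.v. $\zeta$ of AVER2. Then \eqref{eq:G1} and \eqref{eq:rho} still
hold, and the two sequences in \eqref{eq:rem} are bounded in $L^2(G)$.
Proposition~\ref{prop:mu}(i) also holds, since its proof uses only second
moments. Lemma~\ref{lem:contract}, applied to \eqref{eq:rho} in $L^2(G)$, shows
that $\rho_n$ is eventually bounded in that space. So there is $N\ge1$ such that,
for $k\ge N$,
\[
\PE[|\theta_k|^2\un_G]\le C\gamma_k,\qquad
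|h(\theta_k)-M\theta_k|\le C|\theta_k|^2\quad\text{on }G.
\]
We finish with the summation by parts of \cite{delyon,fort}. By \eqref{eq:SA},
\begin{multline*}
\sum_{k=N}^n(M\theta_k+e_{k+1}+r_{k+1})
=\frac{\theta_{n+1}}{\gamma_{n+1}}-\frac{\theta_N}{\gamma_N}\\
+\sum_{k=N}^n\Bigl(1-\frac{\gamma_k}{\gamma_{k+1}}\Bigr)\frac{\theta_k}{\gamma_k}
-\sum_{k=N}^n\bigl(h(\theta_k)-M\theta_k\bigr).
\end{multline*}
The norm of the right side in $L^1(G)$ is at most
\[
C\Bigl(\gamma_{n+1}^{-1/2}+1
+\sum_{k=N}^n\gamma_k^{-1/2}\Bigl|1-\frac{\gamma_k}{\gamma_{k+1}}\Bigr|
+\sum_{k=N}^n\gamma_k\Bigr),
\]
which is $o(\sqrt n)$ by AVER3. The terms with $k<N$ form a fixed finite r.v.
Using the last part of AVER2, we obtain
$\sqrt{n+1}\,\bar\theta_n+M^{-1}\mathcal E_{n+1}\to0$ in probability on $G$, and
hence on $B$ since $\epsilon$ is arbitrary. The theorem follows from AVER1 and
Slutsky's lemma under $\PP(\cdot|B)$.\qed

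\subsection{Technical lemmas}

The first lemma is Chung's lemma \cite{chung} in a normed space. The
substitution that opens its proof is the recursive form of an Abel transform.

\begin{lemma}\label{lem:contract}
Assume C4, and let $c>0$ and $\beta\ge0$. Suppose that, for large $n$, the
elements $x_n,a_n,S_n$ of a normed space and the linear maps $T_n$ on this space
satisfy $\|T_n\|\le1-c\gamma_n$, $\|T_n-\Id\|\le C\gamma_n$ and
\[
x_n=T_nx_{n-1}+\gamma_na_n+\gamma_n^\beta(S_n-S_{n-1}).
\]
If $\|a_n\|+\gamma_n^\beta\|S_n\|$ is $O(1)$ (resp. $o(1)$), then $\|x_n\|$ is
$O(1)$ (resp. $o(1)$).
\end{lemma}

\begin{proof}
It suffices to prove the claim for $y_n=x_n-\gamma_n^\beta S_n$, which satisfies
\[
y_n=T_ny_{n-1}+\gamma_na_n
+\bigl(T_n-(\gamma_n/\gamma_{n-1})^\beta\,\Id\bigr)\gamma_{n-1}^\beta S_{n-1}.
\]
By C4, the operator in parentheses has norm $O(\gamma_n)$. Thus
$\|y_n\|\le(1-c\gamma_n)\|y_{n-1}\|+c\gamma_n\delta_n$, where $\delta_n$ is $O(1)$
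(resp. $o(1)$). For any $\delta>\limsup_n\delta_n$ and for large $n$,
\[
(\|y_n\|-\delta)_+\le(1-c\gamma_n)(\|y_{n-1}\|-\delta)_+.
\]
Since $\sum_n\gamma_n=\infty$, this gives $\limsup_n\|y_n\|\le\delta$.
\end{proof}

The second lemma is known. It is a case of the martingale CLT of Hall and Heyde
\cite[Corollary 3.1]{hall}, in a form restricted to an event, as in Dereich and
Kassing \cite{dereich}. We give the classical proof by characteristic functions
(see Brown \cite{brown}), which requires no change for an arbitrary event.

\begin{lemma}\label{lem:mart}
For $1\le k\le n$, let $X_{n,k}$ be a real $\F_k$-measurable r.v. in $L^p$, where
$p\in(2,3]$, with $\PE[X_{n,k}|\F_{k-1}]=0$. Set
$v_{n,k}=\PE[X_{n,k}^2|\F_{k-1}]$. Assume that $\sum_k\PE[|X_{n,k}|^p]\to0$, and
that on an event $G$ the sum $\sum_kv_{n,k}$ converges in probability to a r.v.
$v$ which is bounded on $G$. Then
\[
\PE\Bigl[\un_G\exp\Bigl(i\sum_{k=1}^nX_{n,k}\Bigr)\Bigr]
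\to\PE\bigl[\un_Ge^{-v/2}\bigr].
\]
\end{lemma}

\begin{proof}
Let $K=1+\sup_G|v|$. Multiply $X_{n,k}$ by the indicator of the
$\F_{k-1}$-measurable event $\{v_{n,1}+\dots+v_{n,k}\le K\}$. On $G$, this alters
row $n$ only with a probability tending to $0$, and it preserves the hypotheses.
We may therefore assume that $\sum_kv_{n,k}\le K$ everywhere. Set
\[
Z_{n,k}=\exp\sum_{j=1}^k\bigl(iX_{n,j}+\tfrac12v_{n,j}\bigr),\qquad
\text{so that}\quad|Z_{n,k}|\le e^{K/2}.
\]
We have $|e^{ix}-1-ix+x^2/2|\le\min(x^2,|x|^3)\le|x|^p$ for real $x$, and
$|e^{-u/2}-1+u/2|\le\min(u,u^2)\le u^{p/2}$ for $u\ge0$. With Jensen's inequality,
these bounds give
\begin{align*}
\bigl|\PE[Z_{n,k}-Z_{n,k-1}|\F_{k-1}]\bigr|
&\le e^{K/2}\bigl|\PE[e^{iX_{n,k}}|\F_{k-1}]-e^{-v_{n,k}/2}\bigr|\\
&\le2e^{K/2}\,\PE\bigl[|X_{n,k}|^p\,\big|\,\F_{k-1}\bigr].
\end{align*}
Fix $j$ and a bounded $\F_j$-measurable r.v. $Y$. Summing over $k>j$ yields
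$\PE[Y(Z_{n,n}-Z_{n,j})]\to0$. Also $Z_{n,j}\to1$ in probability, since each
$X_{n,k}$ tends to $0$ in $L^2$. Therefore $\PE[YZ_{n,n}]\to\PE[Y]$.

This limit extends to every bounded r.v. $Y$. Indeed, the $Z_{n,n}$ are uniformly
bounded and measurable for $\F_\infty=\sigma(\bigcup_j\F_j)$, and
$\PE[Y|\F_j]\to\PE[Y|\F_\infty]$ in $L^1$. Taking $Y=\un_Ge^{-v/2}$ and using
bounded convergence, we conclude that
\[
\PE\bigl[\un_Ge^{i\sum_kX_{n,k}}\bigr]
=\PE\bigl[\un_Ge^{-\sum_kv_{n,k}/2}Z_{n,n}\bigr]
=\PE[YZ_{n,n}]+o(1)\to\PE[Y].\qedhere
\]
\end{proof}

\end{document}
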